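# Ioku's inequalities in a ball from one logarithmic derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioku proved a scale invariant Caffarelli–Kohn–Nirenberg inequality in a ball $B_R$ with the same best constant as in $\mathbb R^n$, and found extremals in the Sobolev case. We prove his main theorem by writing its integrals in a form that does not contain $R$. One logarithmic derivative gives this form, and both inequalities, their optimality and their scale invariance are read off from it. In the same coordinate, a tangent-line inequality yields the sharp Sobolev constant and the extremals, so the Aubin–Talenti theorem is not needed.

## 1. The theorems

Functions are real valued. Let
$$n\ge2,\qquad 1<p<n,\qquad 1<\theta\le\sigma<\infty,\qquad \frac1\theta-\frac1\sigma\le\frac1n,\qquad p^*=\frac{np}{n-p}.$$
Define $\beta$ and $k>0$ by
$$\beta=1-\frac1\theta,\qquad k\beta=\frac n{p^*}=\frac np-1 .$$
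We allow $0<R\le\infty$, with $B_\infty=\mathbb R^n$ and $\infty^{-k}=0$. Write $x=r\omega$ with $\omega\in\mathbb S^{n-1}$, so that $\nabla u=u_r\,\omega+r^{-1}\nabla_\omega u$. For $\delta\in\{0,1\}$ put
$$w=1-(r/R)^k,\qquad L_\delta u=u_r\,\omega+\delta\,\frac{\nabla_\omega u}{rw},$$
$$N(u)=\int_{B_R}\frac{r^{n\sigma/p^*}|u|^\sigma}{w^{1+\beta\sigma}}\,\frac{dx}{r^n},\qquad
E_\delta(u)=\int_{B_R}r^{n\theta/p}\,|L_\delta u|^\theta\,\frac{dx}{r^n}.$$
These integrals are defined, with values in $[0,\infty]$, for all $u\in W^{1,\theta}_{\rm loc}(B_R\setminus\{0\})$. In Ioku's notation [I], $k=q-1$, $w=(q-1)\log_q(R/|x|)$, $L_1=L_{p,\theta}$ and $L_0=\nabla_r$.

Consider, for $u\in C_c^\infty(B_R)$, the inequalities
$$S\,N(u)^{1/\sigma}\le E_1(u)^{1/\theta},\qquad\text{and, if }\sigma=\theta,\qquad \tilde S\,N(u)\le E_0(u).\tag{1}$$
For $R=\infty$ we have $w=1$ and $L_1=\nabla$. Then (1) is the Caffarelli–Kohn–Nirenberg inequality [CKN] together with its version for the radial derivative. As in [I], $S$ and $\tilde S$ are *defined* as the best constants in (1) for $R=\infty$.

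**Theorem 1** (Ioku's main theorem, [I, Theorem 1.3]). *For every $R<\infty$, the inequalities (1) hold and the constants $S$ and $\tilde S$ are optimal. Moreover, $N$, $E_0$ and $E_1$ are invariant under the scaling*
$$u_\lambda(x)=\lambda^{-\beta}u(x_\lambda),\qquad x_\lambda=\big[\lambda r^{-k}+(1-\lambda)R^{-k}\big]^{-1/k}\,\omega,\qquad\lambda>0.\tag{2}$$

The Sobolev case is $\theta=p$, $\sigma=p^*$, so that $k=\frac{n-p}{p-1}$. Put
$$S_{n,p}=\sqrt\pi\,n^{\frac1p}\Big(\frac{n-p}{p-1}\Big)^{\frac{p-1}p}\left[\frac{\Gamma(\frac np)\,\Gamma(n+1-\frac np)}{\Gamma(n)\,\Gamma(1+\frac n2)}\right]^{\frac1n}.$$

**Theorem 2** ([I, Theorems 1.1 and 1.2]). *In the Sobolev case, with $R<\infty$, the inequality*
$$S_{n,p}\Big(\int_{B_R}|u|^{p^*}\,w^{-\frac{p(n-1)}{n-p}}\,dx\Big)^{1/p^*}\le\|L_1u\|_{L^p(B_R)}\tag{3}$$
*holds for all $u\in C_c^\infty(B_R)$. It also holds for all radial $u\in W_0^{1,p}(B_R)$, for which $L_1u=\nabla u$. It is invariant under (2), and its constant is optimal in both classes. Equality holds for*
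$$U_R=\Big[a+b\,(r^{-k}-R^{-k})^{-\frac p{n-p}}\Big]^{1-\frac np}\in W^{1,p}_0(B_R),\qquad a,b>0.$$

## 2. Earlier proofs and what is new

Ioku gives two proofs of (1). Both begin by computing the Jacobian matrix of a radial map and its eigenvalues. The first applies the Euclidean inequality to $u_\lambda$ and lets $\lambda\to0$. The second transports three integrals between $B_R$ and $\mathbb R^n$ by a map built from $q$-logarithms and $q$-exponentials. Invariance comes from a further theorem, which conjugates (2) to a dilation.

The shortest treatments I know are Sano's. In [S1, §2] she treats $\theta=p$ in polar coordinates. She relates two radial variables by equating Green functions, converts the integrals from one variable to the other, and transports the dilations. In [S2, §2] she treats general weights, either for radial functions or for $\sigma=\theta$. In the latter case she also gives a proof by the divergence theorem, with a separate test-function argument for optimality. The transformation is an instance of Hersch's harmonic transplantation [H]; see [ST, §3]. In [I], [S1] and [S2], attainability is imported from the known sharp inequality on $\mathbb R^n$, due in the Sobolev case to Aubin [A] and Talenti [T].

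The theorems are Ioku's. This note simplifies their proofs in two ways.

1. **Theorem 1 is reduced to the single formula (5).** We use the Green function itself as the coordinate, for all $R\le\infty$ at once. There is no second radial variable to solve for, no Jacobian matrix, and no conjugation of scalings. The proof covers all parameters and nonradial functions, and quotes no inequality.
2. **Attainability is proved directly.** The radial part of Theorem 2 follows from the convexity of $|X|^p$ and the arithmetic–geometric mean inequality. The nonradial part also uses the Pólya–Szegő inequality.

The correspondence behind the proof is still Ioku's: composing our coordinate on $B_R$ with the inverse of the one on $\mathbb R^n$ recovers his map. The saving is that this composition never has to be formed or differentiated. Working on a cylinder is in the spirit of the Emden–Fowler transformation, as used in [CW].

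## 3. Proof of Theorem 1

For any $R\in(0,\infty]$, put
$$t=r^{-k}-R^{-k}=r^{-k}w .$$
Then $x\mapsto(t,\omega)$ is a diffeomorphism of $B_R\setminus\{0\}$ onto $\mathcal C=(0,\infty)\times\mathbb S^{n-1}$, and
$$\frac{dt}{kt}=-\frac{dr}{rw}.\tag{4}$$
Write $u(x)=f(t,\omega)$. By (4), the measure $dx/(wr^n)$ becomes $dt\,d\omega/(kt)$, and
$$rw\,L_\delta u=-kt f_t\,\omega+\delta\,\nabla_\omega f .$$
Since $t^{-\beta}=r^{n/p^*}w^{-\beta}$ and $(1-\beta)\theta=1$, we obtain
$$\begin{aligned}
N(u)&=\int_{B_R}|t^{-\beta}u|^\sigma\frac{dx}{wr^n}
&&=\int_{\mathcal C}|t^{-\beta}f|^\sigma\,\frac{dt\,d\omega}{kt},\\
E_\delta(u)&=\int_{B_R}|t^{-\beta}\,rw\,L_\delta u|^\theta\frac{dx}{wr^n}
&&=\int_{\mathcal C}t^{-\beta\theta}\big(|ktf_t|^2+\delta|\nabla_\omega f|^2\big)^{\theta/2}\,\frac{dt\,d\omega}{kt}.
\end{aligned}\tag{5}$$

**Inequalities and optimality.** The right-hand sides of (5) do not contain $R$. As $u$ runs through $C_c^\infty(B_R\setminus\{0\})$, $f$ runs through $C_c^\infty(\mathcal C)$. Hence the best constants in (1) over $C_c^\infty(B_R\setminus\{0\})$ are the same for all $R\in(0,\infty]$.

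Removing the origin does not change the best constants. To see this, let $\eta$ be smooth, equal to $0$ near the origin and to $1$ outside $B_1$. For $u\in C_c^\infty(B_R)$ and $v=\eta(x/\varepsilon)u$, the quantity $|v|+r|\nabla v|$ is bounded uniformly in $\varepsilon$. So replacing $u$ by $v$ changes $N$ and $E_\delta$ by $O\big(\int_0^\varepsilon r^{k\beta\theta}\,dr/r\big)$, which tends to $0$. Thus for every $R$ the best constants are those for $R=\infty$, namely $S$ and $\tilde S$.

**Invariance.** Formula (2) says that $t(x_\lambda)=\lambda t(x)$, so it replaces $f$ by $\lambda^{-\beta}f(\lambda t,\omega)$. This replaces each integrand on the right of (5) by its value at $(\lambda t,\omega)$, and the measure $dt\,d\omega/(kt)$ is dilation invariant. ∎

## 4. Proof of Theorem 2

If one quotes the Aubin–Talenti theorem, as the earlier proofs do, equality for $U_R$ is immediate from (5). Indeed, $U_R$ is the same function of $t$ for every $R$, and $U_\infty$ is the Aubin–Talenti function.

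We give a direct proof instead. The next lemma is Bliss's inequality [B]. For references to its variational and Bellman-function proofs, see [BO, §2]. The proof below adapts a device of Sz.-Nagy [N]: split the line at a maximum point and integrate an exact derivative on each side.

**Lemma.** *Let $p>1$ and $\gamma>0$, and set*
$$H(z)=\big(z^{p-1}(1-z)\big)^{1/\gamma},\qquad A=\int_0^1z^{p-2}H(z)\,dz .$$
*Let $f\in C^1(0,\infty)$ be such that $h=t^{1-p}|f|^p$ tends to $0$ at $0$ and at $\infty$. Put $I=\int_0^\infty|f'|^p\,dt$ and $J=\int_0^\infty h^{1+\gamma}\,dt/t$. Then*
$$I\ge(p-1)(1+\gamma)\,(A/\gamma)^{\frac\gamma{1+\gamma}}\,J^{\frac1{1+\gamma}}.\tag{6}$$
*For $F(t)=(1+t^{-\gamma})^{-1/\gamma}$, the two sides are finite and equal.*

*Proof.* Convexity gives $|X|^p\ge p|Y|^{p-2}YX-(p-1)|Y|^p$, with equality when $X=Y$. Take $X=f'$ and $Y=zf/t$, where $z\in[0,1]$. Since $|f/t|^p=h/t$ and $h'=p|f/t|^{p-2}(f/t)f'-(p-1)h/t$, this reads
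$$|f'|^p\ge z^{p-1}h'+(p-1)\,H(z)^\gamma\,\frac ht .\tag{7}$$

We choose $z=z(t)$ so that $H(z)=h$. The function $H$ increases strictly from $0$ to its maximum $M$, then decreases strictly to $0$. So it has two continuous inverse branches $z_-\le z_+$ on $[0,M]$. We may assume $f\not\equiv0$ and, as (6) is homogeneous, that $\max h=h(t_0)=M$. Take $z=z_+(h)$ for $t\le t_0$ and $z=z_-(h)$ for $t\ge t_0$.

On each side of $t_0$, $z^{p-1}$ is a continuous function of $h$. The substitution rule, which does not require $h$ to be monotone, and an integration by parts give
$$\int_0^\infty z^{p-1}h'\,dt=\int_0^M\big(z_+(y)^{p-1}-z_-(y)^{p-1}\big)\,dy=-\int_0^1z^{p-1}H'(z)\,dz=(p-1)A,$$
where the first integral is improper. Now integrate (7) and apply the weighted arithmetic–geometric mean inequality:
$$\frac I{p-1}\ \ge\ J+A\ \ge\ (1+\gamma)\,J^{\frac1{1+\gamma}}(A/\gamma)^{\frac\gamma{1+\gamma}}.$$
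This is (6). Equality holds if $f'=zf/t$ and $J=A/\gamma$.

For $f=F$, put $z=1/(1+t^\gamma)$, which decreases from $1$ to $0$. Then $F'=zF/t$ and $h^\gamma=t^\gamma z^p=H(z)^\gamma$. So $\max h=M$, and this $z$ is the function chosen above. Finally, $dt/t=-dz/(\gamma z(1-z))$ gives $J=A/\gamma$. ∎

We now prove Theorem 2. In the Sobolev case, (3) reads $S_{n,p}N(u)^{1/p^*}\le E_1(u)^{1/p}$, so its invariance is part of Theorem 1.

**Radial functions.** Take $\gamma=p/(n-p)$, so that $1+\gamma=p^*/p$. For $u=f(t)$, formula (5) gives
$$E_1(u)=|\mathbb S^{n-1}|\,k^{p-1}I,\qquad N(u)=|\mathbb S^{n-1}|\,k^{-1}J .$$
Here $(p-1)(1+\gamma)=n/k$, $\gamma/(1+\gamma)=p/n$ and $k\gamma=1/\beta$. Thus (6) becomes
$$E_1(u)\ge nk^{p-1}\big(\beta\,|\mathbb S^{n-1}|\,A\big)^{p/n}\,N(u)^{p/p^*}.$$
The constant equals $S_{n,p}^p$, because
$$A=\frac{\Gamma(n\beta)\,\Gamma(n/p)}{\Gamma(n)},\qquad|\mathbb S^{n-1}|=\frac{n\pi^{n/2}}{\Gamma(1+n/2)},\qquad n\beta\,\Gamma(n\beta)=\Gamma\Big(n+1-\frac np\Big).$$
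This proves (3) for radial $u\in C_c^\infty(B_R\setminus\{0\})$. Such functions are dense in the radial subspace of $W^{1,p}_0(B_R)$: average over rotations and use the cutoff of §3. Fatou's lemma extends (3) to that subspace.

**Attainment.** We have $U_R=a^{-1/\gamma}F(\lambda t)$ with $\lambda^\gamma=a/b$. By the Lemma, homogeneity and invariance, $U_R$ gives equality in (3). It is Lipschitz near $\partial B_R$ because $0\le F'\le1$, and near the origin because $t^{-\gamma}=r^{p/(p-1)}w^{-\gamma}$. It vanishes on $\partial B_R$, so it lies in $W_0^{1,p}(B_R)$.

**General functions.** By Theorem 1, it remains to show that $S=S_{n,p}$. The density argument above extends the first inequality in (1) to $U_R$, so $S\le S_{n,p}$.

For the converse we use the Pólya–Szegő inequality (see [T]). It states that for $v\in C_c^\infty(\mathbb R^n)$, the symmetric decreasing rearrangement $v^*$ of $|v|$ lies in $W^{1,p}(\mathbb R^n)$ and satisfies $\|\nabla v^*\|_p\le\|\nabla v\|_p$. Apply the radial case of (3) to $v^*$ on a ball containing its support. Since $w\le1$,
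$$S_{n,p}\|v\|_{p^*}=S_{n,p}\|v^*\|_{p^*}\le\|\nabla v^*\|_p\le\|\nabla v\|_p .$$
Hence $S\ge S_{n,p}$. ∎

## 5. A remark on the constants

The classical facts $\tilde S=\big(\frac{n-p}p\big)^\theta$ and $S>0$ were not used above. They too follow quickly from (5).

For $f\in C_c^\infty(\mathcal C)$, write $f=t^\beta g(s,\omega)$ with $s=\log t$. With integrals over $\mathbb R\times\mathbb S^{n-1}$,
$$kN=\int|g|^\sigma,\qquad kE_\delta=\int\big(k^2|g_s+\beta g|^2+\delta|\nabla_\omega g|^2\big)^{\theta/2}.$$
Convexity gives $|g_s+\beta g|^\theta\ge\beta^\theta|g|^\theta+\beta^{\theta-1}\partial_s|g|^\theta$, and therefore $\beta\|g\|_\theta\le\|g_s+\beta g\|_\theta$. The functions $g=\chi(\varepsilon s)$, with $0\ne\chi\in C_c^\infty(\mathbb R)$ and $\varepsilon\to0$, show that $\beta$ is sharp. Hence $\tilde S=(k\beta)^\theta$. For $\theta=p$, density and Fatou's lemma then give the sharp Hardy inequality of [I, Corollary 1.1].

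The same estimate shows that $\|g\|_{W^{1,\theta}}^\theta\le CE_1$. Apply the ordinary Sobolev embedding $W^{1,\theta}\subset L^\sigma$ on each piece $(j,j+1)\times\mathbb S^{n-1}$, and sum over $j\in\mathbb Z$ using $\sigma\ge\theta$. This gives $S>0$.
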